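\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\T}{\mathsf T}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
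\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}

\begin{document}

\title[Plus/minus Selmer groups at arbitrary primes]{Anticyclotomic plus/minus Selmer groups\\of elliptic curves at arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field, $p$ a prime number and $E_{/\Q}$ an elliptic curve without complex multiplication. Under no further hypothesis, we compute the corank of Kobayashi's plus/minus Selmer groups of $E$ over the anticyclotomic $\Z_p$-extension of $K$. If $E$ is not potentially supersingular at $p$, or if a quadratic twist of $E$ has good reduction at $p$ with $a_p=0$, then the corank is $1$ or $0$ according as the generic root number is $-1$ or $+1$. In every other case it is $2$. This determines the exact range of validity of a theorem of Longo and Vigni for curves without complex multiplication. For the last assertion we use Heegner points and the $p$-adic Langlands correspondence to pass from the anticyclotomic tower to the cyclotomic $(\varphi,\Gamma)$-module of $E$.
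\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field, let $p$ be a prime number and let $E_{/\Q}$ be an elliptic curve, whose conductor we call $N$. Denote by $K_\infty$ the anticyclotomic $\Z_p$-extension of $K$, by $G_\infty$ its Galois group and by $\Lambda$ the ring $\Z_p[\![G_\infty]\!]$. The trace conditions of Kobayashi (\cite{Kob}) make sense for every such triple $(E,K,p)$. They cut out two subgroups $\Sel^\pm_{p^\infty}(E/K_\infty)$ of the Selmer group $\Sel_{p^\infty}(E/K_\infty)$, with Pontryagin duals $\X_\infty^\pm$.

Adapting the method of Bertolini (\cite{Bert}), Longo and Vigni proved in \cite[Theorem 1.4]{LV} that $\X_\infty^\pm$ has $\Lambda$-rank $1$ under the following hypotheses: $p\geq5$ is good supersingular for $E$, the $p$-adic representation of $E$ is surjective, $p$ splits in $K$, the primes above $p$ are totally ramified in $K_\infty$, and $(N,K)$ satisfies the generalized Heegner hypothesis. Signed main conjectures, which contain the rank statement, were later proved in many cases by Castella--Wan (\cite{CW}), Bertolini--Longo--Venerucci (\cite{BLV}) and Burungale--B\"uy\"ukboduk--Lei (\cite{BBL}). The last two papers allow $p$ to be inert, by means of the local points of Burungale--Kobayashi--Ota (\cite{BKO}). All of them take $p\geq5$ to be a good prime that is unramified in $K$, and impose conditions on $N$ and $E[p]$. Marannino and Zerman (\cite{MZ}) allow $a_p\neq0$ at odd good unramified primes, but replace $\Lambda$ with a distribution algebra. At additive potentially supersingular primes, signed Selmer groups have been studied for CM curves (\cite{BKNO2}, and \cite{FL} in the cyclotomic tower). The possibility of a theory for non-CM curves is raised in \cite{FL}.

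In this paper we compute the rank of $\X^\pm_\infty$ under the single

\begin{assumption} \label{ass}
The curve $E$ has no complex multiplication.
\end{assumption}

The root number of $L(E_{/K},\chi,s)$ is the same for almost all (that is, all but finitely many) finite order characters $\chi$ of $G_\infty$. We write it as $(-1)^r$ with $r\in\{0,1\}$; the generalized Heegner hypothesis implies $r=1$. We say that $E$ has \emph{trace zero at $p$} if some quadratic twist of $E$, possibly $E$ itself, has good reduction at $p$ with $a_p=0$. Such a curve is potentially supersingular at $p$.

\begin{theorem} \label{main}
Let $K$ and $p$ be arbitrary.
\begin{enumerate}
\item If $E$ has trace zero at $p$, or is not potentially supersingular at $p$, then
\[ \rank_\Lambda\X_\infty^+=\rank_\Lambda\X_\infty^-=r. \]
\item In all other cases $\Sel^\pm_{p^\infty}(E/K_\infty)=\Sel_{p^\infty}(E/K_\infty)$ and $\rank_\Lambda\X_\infty^\pm=2$.
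\end{enumerate}
\end{theorem}

Thus $p$ may be $2$ or $3$, may ramify in $K$ and may divide the class number. The module $E[p]$ may be reducible, and $N$ need not be prime to the discriminant of $K$. Part (1) contains the theorem of Longo and Vigni and, for non-CM curves, part (a) of \cite[Conjecture 1.1]{BBL}. Part (2) shows that part (1) is optimal. It applies, for every $K$, to $y^2+y=x^3-x$ with $p\in\{2,3\}$ and to $y^2=x^3+5x+5$ with $p=5$.

Kobayashi's conditions retain the local points that are new in the even layers, or in the odd ones. One could hope to repair case (2) by retaining some other infinite set $S$ of layers, which gives a group $\Sel^S_{p^\infty}(E/K_\infty)$ with dual $\X_\infty^S$ (Definition \ref{sel-dfn}). The next result shows that this never helps.

\begin{theorem} \label{main-S}
Suppose that $E$ is potentially supersingular at $p$ and let $S$ be an infinite set of positive integers. If $E$ has trace zero at $p$ and almost all elements of $S$ have the same parity, then $\X_\infty^S$ has rank $r$. Otherwise $\Sel^S_{p^\infty}(E/K_\infty)=\Sel_{p^\infty}(E/K_\infty)$ and $\X_\infty^S$ has rank $2$.
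\end{theorem}

The proof has three steps. First, the local Iwasawa cohomology at $p$ is a quadratic space of dimension $4$ over the fraction field of $\Lambda$, and the global classes form a Lagrangian in it. Theorems of Cornut--Vatsal and Nekov\'a\v{r} determine the position of this Lagrangian. It follows that $\X_\infty^S$ has rank $r$ if some non-torsion local Iwasawa class satisfies the Bloch--Kato condition at all layers in $S$, and rank $2$ if there is no such class. Second, when $E$ has trace zero at $p$, plus/minus Heegner points on modular curves produce such a class.

The third step, the converse, is the main new point. When $p$ does not split in $K$, the local tower is not abelian over $\Q_p$, so cyclotomic $(\varphi,\Gamma)$-modules do not describe its cohomology. We pair a local Iwasawa class with Heegner points of all $p$-power levels, and obtain a functional on the Banach representation of $\GL_2(\Q_p)$ attached to $E$. In this representation the anticyclotomic torus can be compared with a unipotent subgroup, whose action Colmez describes in terms of the $(\varphi,\Gamma)$-module. We deduce that $V_p(E)$ is locally induced from the unramified quadratic extension of $\Q_p$. Serre--Tate theory then forces trace zero.

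Several of these ideas have precedents. The parity of intersections of Lagrangians is a familiar tool for Selmer groups (\cite{MR}, \cite{PR}), and the quadratic form on local cohomology is central to \cite{BKNO1}. Signed local classes were first obtained from global ones by Rubin (\cite{Rub}). Section \ref{sec-pm} rests on the trace relations used in \cite{LV} and on Kobayashi's construction of Coleman maps. The use of zeros of overconvergent functions in \S\ref{line-subsec} is modelled on Berger's work on universal norms (\cite{Ber}).

As applications, we show that when $r=1$ every prime $p$ admits a projective line of self-dual local conditions with Selmer corank $1$ (Theorem \ref{line-thm}), and that mixed signs give cotorsion Selmer groups (Theorem \ref{mixed-thm}). We prove nothing about the torsion submodule of $\X^\pm_\infty$, and we leave the case of CM curves open (see Remark \ref{CM-rem}).

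\section{Anticyclotomic towers and restricted Selmer groups}

This section fixes notation and describes restricted Selmer groups by local duality.

\subsection{The anticyclotomic torus}

Let $\T$ be the torus $K^\times/\Q^\times$ over $\Q$. By class field theory, $C:=\T(\Q)\backslash\T(\A_f)$ is the Galois group over $K$ of the union of all ring class fields. Let $C_0$ be the kernel of $C\to G_\infty$. Write $\T_\ell$ for the maximal compact subgroup of $\T(\Q_\ell)$ and put $\T^p:=\prod_{\ell\neq p}\T_\ell$. We view $\T(\Q_p)$ and $\T(\A_f^p)$ as subgroups of $C$.

\begin{lemma} \label{torus-lemma}
\begin{enumerate}
\item The map $\T_p\to G_\infty$ has finite kernel and open image.
\item The group $C_0\cap\T(\A_f^p)$ is equal to $\T^p$ and has finite index in $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\T_p\T^p$ is open in $C$, the group $\T^p$ has no non-trivial continuous homomorphism to $\Z_p$, and $\T_p$ is the product of $\Z_p$ and a finite group. This gives (1) and shows that $\T^p$ has finite index in $C_0$. Let $t\in C_0\cap\T(\A_f^p)$. In $\T(\A_f)$, some power of $t$ equals $au_pu^p$ with $a\in\T(\Q)$, $u_p\in\T_p$, $u^p\in\T^p$. By (1), $u_p$ has finite order. So does $a$, whose component at $p$ is $u_p^{-1}$. Hence a power of $t$ lies in $\T^p$, and $t\in\T^p$ because $\T(\A_f^p)/\T^p$ is torsion-free.
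\end{proof}

In particular, the primes above $p$ are finitely decomposed and infinitely ramified in $K_\infty$. Let $K_n$ be the layer of degree $p^n$ and $\gamma$ a topological generator of $G_\infty$. Set
\[ \omega_n:=\gamma^{p^n}-1,\qquad\Phi_0:=\omega_0,\qquad\Phi_n:=\omega_n/\omega_{n-1},\qquad Q_n:=\Lambda[1/p]/(\Phi_n)\simeq\Q_p(\mu_{p^n}). \]
The fraction field of $\Lambda$ is denoted by $\cQ$.

\subsection{Restricted Selmer groups}

Put $K_{m,p}:=K_m\otimes\Q_p$ and $K_p:=K_{0,p}$, so that $E(K_{m,p})=\prod_{w\mid p}E(K_{m,w})$. For a subset $S$ of $\N=\{1,2,\dots\}$ let
\[ E^S(K_{m,p}):=\bigl\{P\in E(K_{m,p})\mid\tr_{K_m/K_n}(P)\in E(K_{n-1,p})\text{ for all }n\in\{1,\dots,m\}\smallsetminus S\bigr\}, \]
and let $E^S(K_{\infty,p})$ be the union of these groups.

\begin{definition} \label{sel-dfn}
The group $\Sel^S_{p^\infty}(E/K_\infty)$ consists of the classes in $\Sel_{p^\infty}(E/K_\infty)$ whose restriction at $p$ lies in the Kummer image of $E^S(K_{\infty,p})\otimes\Q_p/\Z_p$. Its Pontryagin dual is $\X_\infty^S$.
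\end{definition}

We replace the superscript $S$ with $+$ for the set of even integers and with $-$ for the set of odd ones. These are Kobayashi's groups. Conventions in the literature may differ at finitely many layers, which does not affect $\Lambda$-ranks.

\subsection{Local duality} \label{duality-subsec}

Let $V:=V_p(E)$ and $\mathbf T:=T_p(E)\otimes\Lambda$, where $G_K$ acts on $\Lambda$ by the inverse of the tautological character. Put $V_n:=\mathbf T\otimes_\Lambda Q_n$; this is the twist of $V$ by a character of order $p^n$. Define
\[ H:=H^1(K_p,\mathbf T)=\varprojlim_mH^1\bigl(K_{m,p},T_p(E)\bigr),\qquad H_n:=H^1(K_p,V_n),\qquad F_n:=H^1_f(K_p,V_n). \]
The torsion of $E$ over a non-archimedean local field is finite, so the local $H^0$ and $H^2$ of $V_n$ vanish at all finite places. By the Euler characteristic formula, $H^1(K_v,V_n)=0$ for $v\nmid p$ and $\dim_{Q_n}H_n=4$. The cohomology sequence of multiplication by $\Phi_n$ on $\mathbf T$ then shows that the localization of $H$ at $(\Phi_n)$ is free of rank $4$ and that $H\otimes_\Lambda Q_n=H_n$. We write $z(n)\in H_n$ for the image of $z\in H$.

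By Shapiro's lemma $H^1(K_{m,p},V)=\bigoplus_{n\leq m}H_n$, and the Kummer map gives
\[ E(K_{\infty,p})\otimes\Q=\bigoplus_{n\geq0}F_n, \]
with $F_n$ the kernel of $\Phi_n$. The formal logarithm shows that $\dim_{Q_n}F_n=2$. The local Tate pairings induce a $G_\infty$-invariant pairing
\[ \langle\cdot,\cdot\rangle:H\times E(K_{\infty,p})\longrightarrow\Z_p, \]
which we extend $\Q$-linearly in the second variable. For $y\in F_n$ the value $\langle z,y\rangle$ depends only on $z(n)$, and this puts $H_n/F_n$ and $F_n$ in perfect duality over $\Q_p$.

Recall that $H$ is the Pontryagin dual of $H^1(K_{\infty,p},E[p^\infty])$. For a $\Lambda$-submodule $M\subset H$, let $\Sel_M$ be the group of classes in $H^1(K_\infty,E[p^\infty])$ that are locally trivial away from $p$ and orthogonal to $M$ at $p$. Write $\X_M$ for its dual.

\begin{lemma} \label{HS-lemma}
One has $\Sel^S_{p^\infty}(E/K_\infty)=\Sel_{H^S}$, where
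\[ H^S:=\bigl\{z\in H\mid z(n)\in F_n\text{ for all }n\in S\cup\{0\}\bigr\}. \]
\end{lemma}

\begin{proof}
The condition $\tr_{K_m/K_n}(P)\in E(K_{n-1,p})$ says that $\omega_m/\Phi_n$ kills $P$. Hence $E^S(K_{\infty,p})\otimes\Q$ is the sum of the $F_n$ with $n\in S\cup\{0\}$. It follows that $H^S$ is the annihilator of the image of $E^S(K_{\infty,p})\otimes\Q_p/\Z_p$. Away from $p$ the Kummer images are zero.
\end{proof}

\section{Heegner points of arbitrary level}

We need the non-triviality of CM points with no restriction on $N$, $K$ or $p$. We deduce it from the equidistribution theorem of \cite{CV1}, following the method of \cite{CV2}.

\subsection{Quaternion algebras and root numbers} \label{quat-subsec}

Let $\pi=\otimes'\pi_\ell$ be the representation of $\GL_2(\A_f)$ attached to $E$, with coefficients in $\Q$ and trivial central character. Let $\Sigma$ be the set of primes $\ell\neq p$ such that $\pi_\ell$ has no non-zero $\T_\ell$-fixed vector. By the theorem of Tunnell and Saito (\cite[Theorem 1.3]{YZZ}), each $\ell\in\Sigma$ divides $N$ and is non-split in $K$, and $\pi_\ell$ has a Jacquet--Langlands transfer with a non-zero $\T_\ell$-fixed vector. The same theorem shows that the root number of $L(E_{/K},\chi,s)$ is $-(-1)^{|\Sigma|}$ for characters $\chi$ of $G_\infty$ of large finite order. Thus $r=1$ if and only if $|\Sigma|$ is even.

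Let $B$ be the quaternion algebra over $\Q$ whose set of finite ramified primes is either $\Sigma$ or $\emptyset$; both choices will be used. Fix an embedding $K\hookrightarrow B$. The transfer $\pi^B=\pi_p\otimes\pi^{B,p}$ of $\pi$ to $\hat B^\times$ has the following model (\cite[\S3.2]{YZZ} in the indefinite case).
\begin{itemize}
\item If $B$ is definite, $\pi^B$ consists of functions $\phi:B^\times\backslash\hat B^\times\to\Q$. We put $\phi[g]:=\phi(g)$.
\item If $B$ is indefinite, $\pi^B=\varinjlim_U\Hom(J_U,E)\otimes\Q$, where $J_U$ is the Jacobian of the Shimura curve $X_U$ over $\Q$. By means of the Hodge class, a multiple of each $\phi\in\pi^B$ is a morphism $X_U\to E$. We let $\phi[g]\in E(K^{\rm ab})\otimes\Q$ be the value of $\phi$ at the CM point $[z_0,g]$, where $z_0$ is the fixed point of $K^\times$ in the upper half-plane.
\end{itemize}
In both cases $(g'\phi)[g]=\phi[gg']$, and $c\mapsto\phi[c]$ is a locally constant function on $C$. In the indefinite case we normalize the Artin map so that Shimura reciprocity reads $\phi[cg]=c\cdot\phi[g]$. By Serre's open image theorem, $E(K^{\rm ab})_{\rm tors}$ is finite; let $\tau$ be its order.

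\subsection{Vectors of level $n$}

Write $K=\Q(\sqrt\Delta)$ with $\Delta\in\Z$, and choose $B_p\simeq\mathrm M_2(\Q_p)$ so that $p\sqrt\Delta$ corresponds to $\Theta:=\mat01{p^2\Delta}0$. By Lemma \ref{torus-lemma}, there are integers $d$ and $n_0$ such that, for $n\geq n_0$, the image $U_n$ of $1+p^{n+d}\Z_p\Theta$ in $\T(\Q_p)$ is a subgroup mapping isomorphically onto $\Gal(K_\infty/K_n)$. For $n>n_0$, a vector of $\pi_p$ has \emph{level $n$} if it is fixed by $U_n$ and killed by $\sum_{u\in U_{n-1}/U_n}u$.

Put $\alpha:=\mat p001$ and $\mathbf n(b):=\mat1b01$. Let $W_m\subset\pi_p$ be the space of vectors that are fixed by $\mat{1+p^m\Z_p}{p^m\Z_p}01$ and killed by $\sum_{i=0}^{p-1}\mathbf n(ip^{m-1})$. The next lemma compares the torus with the unipotent subgroup.

\begin{lemma} \label{level-lemma}
For $m\gg0$ the space $W_m$ is non-zero, and for every $k\geq0$ all vectors of $\alpha^kW_m$ have level $m+k-d$.
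\end{lemma}

\begin{proof}
We use the Kirillov model of $\pi_p\otimes\C$ for an additive character with kernel $\Z_p$. For a finite order character $\eta$ of $\Z_p^\times$, let $\xi_\eta$ be its extension by zero to $\Q_p^\times$. Then $W_m\otimes\C$ has as a basis the $\alpha^m\xi_\eta$ with $\eta$ trivial on $1+p^m\Z_p$.

Let $w:=\mat0110$. The function $w\xi_\eta$ is supported in $p^{-a(\eta)}\Z_p$ for some integer $a(\eta)$. For almost all $\eta$ one may take $a(\eta)$ to be twice the conductor exponent of $\eta$, by the local functional equation and the stability of local factors (\cite[Propositions 2.10 and 3.8]{JL}). So, for $m\gg0$, each function $w\alpha^m\xi_\eta=\alpha^{-m}w\xi_\eta$ above is supported in $p^{-m}\Z_p$, and hence is fixed by $\mathbf n(p^m\Z_p)$. By the Iwahori decomposition, $W_m$ is fixed by $1+p^m\mathrm M_2(\Z_p)$. The lemma now follows from the congruence
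\[ \alpha^{-k}\bigl(1+ap^{m+k-1}\Theta\bigr)\alpha^k=\begin{pmatrix}1&ap^{m-1}\\ap^{m+2k+1}\Delta&1\end{pmatrix}\equiv\mathbf n(ap^{m-1})\pmod{p^m}, \]
valid for all $a\in\Z_p$.
\end{proof}

\subsection{Non-triviality of CM points}

Let $U\subset\hat B^\times$ be compact open. The set of CM points of level $U$ is $K^\times\backslash\hat B^\times/U$. If $B$ is definite, put $\mathcal Y:=B^\times\backslash\hat B^\times/U$. If $B$ is indefinite, let $\mathcal Y$ be the set of supersingular points of $X_U$ modulo a fixed large prime $q$ that is inert in $K$. There is a reduction map $\mathrm{red}$ from CM points to $\mathcal Y$. Both sets map compatibly to $\Q_{>0}\backslash\A_f^\times/\nr(U)$, and we call the fibres \emph{components}.

\begin{theorem}[Cornut--Vatsal] \label{CV-thm}
Let $t_1,\dots,t_s\in\hat K^\times$ have distinct images in $C/\T(\A_f^p)$. For almost all CM points $x$ represented by elements of $B_p^\times$, the following holds. If $t\in\hat K^\times$ and $y_i\in\mathcal Y$ lies in the component of $tt_ix$ for each $i$, then there is $t'\in\hat K^\times$ with $\mathrm{red}(t't_ix)=y_i$ for all $i$.
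\end{theorem}

\begin{proof}
This is \cite[Corollary 2.10]{CV1} for the full group $\Gal(K^{\rm ab}/K)$, together with the description of supersingular reduction in \cite[\S3]{CV1}. The hypothesis says that the $t_i$ are distinct modulo the elements called $p$-rational there.
\end{proof}

Let $C_1$ be a closed subgroup of $C_0$ and let $\phi^p\in\pi^{B,p}$ be a non-zero vector fixed by $C_1\cap\T^p$. Choose representatives $t_1,\dots,t_s$ of the finite group $C_1/(C_1\cap\T^p)$. For $v\in\pi_p$ define a function on $C/C_1$ by
\[ P(v)(c):=\sum_{i=1}^s(v\otimes\phi^p)[ct_i]. \]
The map $P$ is $\T(\Q_p)$-equivariant.

\begin{proposition} \label{nonvanishing-prop}
For every $n\gg0$ there is $v\in\pi_p$ of level $n$ with $P(v)\neq0$.
\end{proposition}

\begin{proof}
Fix $m\gg0$ and a non-zero $v_0\in W_m$. Let $U$ be a small compact open subgroup fixing $\phi:=v_0\otimes\phi^p$. By Lemma \ref{level-lemma}, it suffices to show that $P(\alpha^kv_0)\neq0$ for $k\gg0$. The conductor of the CM point $x_k$ represented by $\alpha^k$ tends to infinity with $k$. In view of Lemma \ref{torus-lemma}, Theorem \ref{CV-thm} therefore applies to the $t_i$ and $x_k$ for $k\gg0$.

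Suppose that $B$ is definite, and let $\varepsilon_K$ be the quadratic character of $K$. The components of the points $tt_1x_k$, $t\in\hat K^\times$, fill one of the two fibres of $\varepsilon_K\circ\nr$. The form $\phi$ has mean zero on every component. If it were constant on each component in this fibre, it would vanish on the fibre, so that $\phi\cdot(\varepsilon_K\circ\nr)=\pm\phi$. Then $\pi\simeq\pi\otimes\varepsilon_K$, contrary to Assumption \ref{ass}. So $\phi$ is non-constant on the component of some $tt_1x_k$. Varying $y_1$ in Theorem \ref{CV-thm} and keeping $y_2,\dots,y_s$ fixed, we see that $P(\alpha^kv_0)$ is non-constant.

Suppose that $B$ is indefinite. After scaling, $\phi$ is a morphism $X_U\to E$. It is non-constant on every geometric component, because $X_U$ is connected over $\Q$. The degree of its reduction modulo $q$ is independent of $q\gg0$. By Eichler's mass formula, the number of supersingular points in each component tends to infinity with $q$. We may thus fix $q$, independently of $k$, such that $\phi$ takes more than $\tau$ values on each component of $\mathcal Y$. Varying $y_1$ again, we find that the points $\sum_i\phi(t't_ix_k)\in E(K^{\rm ab})$ have more than $\tau$ distinct reductions as $t'$ varies. One of them is non-torsion.
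\end{proof}

\subsection{Selmer groups of highly ramified twists}

We use the following two theorems of Nekov\'a\v{r}, valid for every prime $p$ and every ring class character $\chi$.
\begin{itemize}
\item[(N0)] Suppose that $L(E_{/K},\chi,1)\neq0$ and that some element of $G_\Q\smallsetminus G_K$ has eigenvalues $\lambda_1,\lambda_2$ on $V$ with $\lambda_1^2=1\neq\lambda_2^2$. Then $H^1_f(K,V\otimes\chi)=0$ (\cite[Theorem A]{Nek2}).
\item[(N1)] Suppose that $B$ is indefinite and that $\phi[1]$ has non-zero $\chi$-component for some $\phi\in\pi^B$. Then the $\chi$-component of the Mordell--Weil group has rank $1$, and that of the Shafarevich--Tate group is finite (\cite[Theorem 3.2]{Nek1}).
\end{itemize}
Both are stated here under Assumption \ref{ass}. The element required in (N0) exists by the open image theorem: multiply a complex conjugation by an element of $G_K$ that acts in its eigenbasis as $\mat100u$, with $u\neq1$ close to $1$.

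\begin{proposition} \label{selmer-prop}
For $n\gg0$ the $Q_n$-vector space $H^1_f(K,V_n)$ has dimension $r$, and it injects into $H^1(K_\p,V_n)$ for each prime $\p\mid p$ of $K$.
\end{proposition}

\begin{proof}
Let $B$ have finite ramification $\Sigma$, so that $B$ is indefinite exactly when $r=1$. By \S\ref{quat-subsec} there is a non-zero $\phi^p$ fixed by $\T^p$. Apply Proposition \ref{nonvanishing-prop} with $C_1=C_0$. The resulting function $P(v)$ on $G_\infty$ is non-zero and killed by $\Phi_n$. So it has a non-zero Fourier coefficient at a character $\chi$ of order $p^n$. All such characters are conjugate over $\Q_p$.

If $r=0$, Waldspurger's formula (\cite[Theorem 1.4]{YZZ}) gives $L(E_{/K},\chi,1)\neq0$, and (N0) applies. If $r=1$, then (N1) shows that $H^1_f(K,V_n)$ is the line spanned by the class of $P(v)(1)\in E(K_n)\otimes\Q$. A non-torsion point remains non-torsion over a completion $K_{n,w}$, and for $w\mid p$ the Kummer map is injective on $E(K_{n,w})\otimes\Q$. This proves the second assertion.
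\end{proof}

\subsection{A local Heegner map} \label{local-heegner-subsec}

From now on $B=\mathrm M_2(\Q)$, whatever the value of $r$. Fix a place $w\mid p$ of $K^{\rm ab}$. Its decomposition group $C_w\subset C$ is the closure of $\T(\Q_p)$. We take $C_1:=C_0\cap C_w$.

\begin{lemma}
There is a non-zero vector $\phi^p\in\otimes'_{\ell\neq p}\pi_\ell$ fixed by $C_1\cap\T^p$.
\end{lemma}

\begin{proof}
Let $A$ be the group of elements of $\T(\Q)$ that lie in $\T_\ell$ for all $\ell\neq p$, and let $\bar A$ be its closure in $\T^p$. The group $(\T(\Q_p)\times\T^p)/A$ is an open subgroup of $C$, and $(\T(\Q_p)\times\bar A)/A$ is closed in it. Hence $C_w\cap\T^p\subset\bar A$, and we only need a vector fixed by $A$.

For each prime $\ell\mid N$ other than $p$, choose a character $\eta_\ell$ of $\T_\ell$ occurring in $\pi_\ell\otimes\C$. Their product restricts to a character $\eta$ of $A$ of finite order. The map $a\mapsto a/\bar a$ identifies $A$ with a finitely generated subgroup of $K^\times$. By Chevalley's theorem (\cite[Th\'eor\`eme 1]{Che}), $\ker(\eta)$ contains a congruence subgroup of $A$ of some modulus $N'$ prime to $Np$. So $\eta^{-1}$ extends to a finite order character of $\prod_{\ell\mid N'}\T_\ell$. For $\ell\mid N'$ the representation $\pi_\ell$ is a principal series, and so contains every finite order character of $\T_\ell$. A tensor product of eigenvectors is then a non-zero $A$-fixed vector over $\C$, and the existence of one over $\Q$ follows.
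\end{proof}

Fix such a $\phi^p$. Let $\pi_p^\circ$ be the set of $v\in\pi_p$ for which $v\otimes\phi^p$ belongs to $\varinjlim_U\Hom(J_U,E)$. It is a $\GL_2(\Q_p)$-stable subgroup that spans $\pi_p$.

\begin{proposition} \label{h-prop}
There is a $\T(\Q_p)$-equivariant linear map $h:\pi_p\to E(K_{\infty,p})\otimes\Q$ such that
\begin{enumerate}
\item $h(\pi_p^\circ)$ is contained in the image of $E(K_{\infty,p})$;
\item $h$ sends the vectors of level $n$ into $F_n$, and for $n\gg0$ it does not kill all of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v\in\pi_p^\circ$. By the Manin--Drinfeld theorem, the Hodge class of a component of $X_U$ is rationally equivalent, with $\Q$-coefficients, to any cusp on it. Cusps are defined over $\Q^{\rm ab}$, so $P(v)(1)$ is the class of a point $R\in E(K^{\rm ab})$. This class is fixed by the inverse image of $C_1$ in $\Gal(K^{\rm ab}/K)$, hence so is the point $\tau R$. Localizing at $w$, we obtain $\tau R\in E(K_{\infty,w})$, and this group is a direct factor of $E(K_{\infty,p})$ stable under $C_w$.

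Define $h(v)$ to be the localization of $\tau P(v)(1)$. Equivariance follows from Shimura reciprocity, and it implies that $\Phi_n$ kills the image of a vector of level $n$. By reciprocity again, $P(v)\neq0$ implies $P(v)(1)\neq0$. The last assertion thus follows from Proposition \ref{nonvanishing-prop}.
\end{proof}

\section{Lagrangian subspaces and $\Lambda$-ranks}

Here we reduce the computation of the rank of $\X_\infty^S$ to a local question.

\subsection{The quadratic space} \label{quadratic-subsec}

Complex conjugation inverts $G_\infty$. Hence $\Ind_K^\Q\Lambda$ carries a perfect $G_\Q$-invariant symmetric form, for which its two $G_K$-stable coordinate lines are isotropic. Its product with the Weil pairing is a perfect alternating pairing on $\Ind_K^\Q\mathbf T$ with values in $\Lambda(1)$. The cup product therefore defines a symmetric $\Lambda$-bilinear form on $H=H^1(\Q_p,\Ind_K^\Q\mathbf T)$. By local duality, the induced form on $H_n$ is non-degenerate and $F_n$ is \emph{Lagrangian}, that is, equal to its orthogonal complement. In particular,
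\[ \HH:=H\otimes_\Lambda\cQ \]
is a non-degenerate quadratic space of dimension $4$. The symbol $\perp$ refers to this form.

Recall the geometry of a non-degenerate $4$-dimensional quadratic space that contains a Lagrangian. The Lagrangians fall into two \emph{families}, each a projective line. Two distinct members of one family meet in $0$, while members of different families meet in a line. Every isotropic line lies in exactly one member of each family.

Given a subspace $\WW\subset\HH$, choose a basis coming from $H$ and let $\WW_n\subset H_n$ be the span of its image. Two choices give the same $\WW_n$ for almost all $n$, because a non-zero element of $\Lambda$ is divisible by only finitely many $\Phi_n$. For the same reason, $\WW\mapsto\WW_n$ preserves dimensions, intersections and orthogonal complements of given subspaces for almost all $n$. Put $\HH^S:=H^S\otimes_\Lambda\cQ$. Since we may multiply a basis by finitely many $\Phi_n$,
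\begin{equation} \label{criterion}
\WW\subset\HH^S\quad\Longleftrightarrow\quad\WW_n\subset F_n\text{ for almost all }n\in S.
\end{equation}

\begin{lemma} \label{CG-lemma}
The space $\HH^\N$ is zero if $E$ is potentially supersingular at $p$, and has dimension $2$ otherwise.
\end{lemma}

\begin{proof}
Let $V'$ be the smallest $G_{\Q_p}$-stable subspace of $V$ such that inertia acts on $V/V'$ through a finite quotient, and let $\mathcal C$ be its image in $E[p^\infty]$. The dimension of $V'$ is $2$ in the potentially supersingular case and $1$ otherwise. By Coates--Greenberg (\cite[Theorem 2.13 and Proposition 4.3]{CG}), the Kummer image of $E(K_{\infty,p})\otimes\Q_p/\Z_p$ is the image of $H^1(K_{\infty,p},\mathcal C)$. This has corank $2\dim V'$, so its annihilator $H^\N$ has rank $4-2\dim V'$.
\end{proof}

\subsection{Global duality}

Let $\mathfrak G$ be the Galois group of the maximal extension of $K$ unramified outside $Np$. Let $\GG\subset\HH$ be the span of the image of $H^1(\mathfrak G,\mathbf T)$.

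\begin{proposition} \label{global-prop}
\begin{enumerate}
\item The subspace $\GG$ is Lagrangian. For $n\gg0$, localization identifies $H^1_f(K,V_n)$ with $\GG_n\cap F_n$, which thus has dimension $r$.
\item For every submodule $M\subset H$ one has $\rank_\Lambda\X_M=\dim_\cQ\HH/(\GG+M\otimes\cQ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The local cohomology of $V_n$ vanishes away from $p$. By Poitou--Tate duality, the image of $H^1(\mathfrak G,V_n)\to H_n$ is therefore Lagrangian, and the inverse image of $F_n$ is $H^1_f(K,V_n)$. For $n\gg0$ this map is injective by Proposition \ref{selmer-prop}, so $H^1(\mathfrak G,V_n)$ has dimension $2$. As $H^2(\mathfrak G,\mathbf T)$ is finitely generated, $H^1(\mathfrak G,\mathbf T)\otimes_\Lambda Q_n=H^1(\mathfrak G,V_n)$ for almost all $n$. This proves (1) and shows that $H^1(\mathfrak G,\mathbf T)$ has rank $2$.

By the global Euler characteristic formula, $H^2(\mathfrak G,\mathbf T)$ is torsion. Part (2) now follows from the Poitou--Tate sequence
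\[ H^1(\mathfrak G,\mathbf T)\longrightarrow H/M\longrightarrow\X_M\longrightarrow H^2(\mathfrak G,\mathbf T), \]
whose maps are $\Lambda$-linear up to the involution $\gamma\mapsto\gamma^{-1}$.
\end{proof}

Let $\mathcal R$ be the family of Lagrangians $\LL\subset\HH$ with $\dim(\LL\cap\GG)\equiv r\pmod2$. By part (1) of Proposition \ref{global-prop}, it has a purely local description: for almost all $n$, the Lagrangians $\LL_n$ and $F_n$ lie in the same family if $\LL\in\mathcal R$, and in different families if $\LL\notin\mathcal R$.

\subsection{A dichotomy}

\begin{proposition} \label{dichotomy-prop}
Let $S\subset\N$ be infinite.
\begin{enumerate}
\item If $\HH^S\neq0$, then $\HH^S$ belongs to $\mathcal R$ and $\X_\infty^S$ has rank $r$.
\item If $\HH^S=0$, then $\Sel^S_{p^\infty}(E/K_\infty)=\Sel_{p^\infty}(E/K_\infty)$ and $\X_\infty^S$ has rank $2$.
\end{enumerate}
\end{proposition}

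\begin{proof}
The space $\HH^S$ is totally isotropic, because infinitely many of its specializations are. Suppose that $z\in H^S$ is non-torsion. Let $\LL\in\mathcal R$ be the member of $\mathcal R$ containing $z$. For almost all $n\in S$, the Lagrangians $\LL_n$ and $F_n$ lie in the same family and contain $z(n)\neq0$, so they are equal. By \eqref{criterion} we get $\LL\subset\HH^S$, whence $\LL=\HH^S$. For large $n\in S$, Proposition \ref{global-prop} gives
\[ \rank_\Lambda\X_\infty^S=\dim(\LL\cap\GG)=\dim(F_n\cap\GG_n)=r. \]

If $\HH^S=0$, the rank is $\dim\HH/\GG=2$. Moreover, torsion elements of $H$ vanish in every $H_n$, by \S\ref{duality-subsec}. So $H^S=H^\N$, and Lemma \ref{HS-lemma} gives the equality of Selmer groups.
\end{proof}

\section{Plus/minus Heegner points at primes of trace zero} \label{sec-pm}

In this section Heegner points provide the local classes needed in part (1) of Proposition \ref{dichotomy-prop}.

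\begin{theorem} \label{existence-thm}
If $E$ has trace zero at $p$, then $\HH^+\neq0$ and $\HH^-\neq0$.
\end{theorem}

\subsection{Trace relations}

By hypothesis, there is a character $\eta$ of $\Q_p^\times$ with $\eta^2=1$ such that $\pi_p\otimes(\eta\circ\det)$ is generated by a spherical vector killed by the Hecke operator at $p$. Take this vector in $\pi_p^\circ$. Its translates under the twisted action are vectors $v_x\in\pi_p^\circ$, indexed by the vertices $x$ of the Bruhat--Tits tree. They span $\pi_p$, and their sum over the neighbours of any vertex is zero. Enlarging $n_0$, we may assume that $\eta\circ\det$ is trivial on $U_{n_0}$.

View the vertices as homothety classes of lattices in $K_p$, and put $\cO_n:=\Z_p[p^{n+d}\Theta]$ for $n\geq n_0$. Every lattice is a $K_p^\times$-multiple of an order. So every vertex is either a $\T(\Q_p)$-translate of some $\cO_n$ or fixed by $U_{n_0}$. For $n>n_0$, the neighbours of $\cO_n$ are $\cO_{n-1}$ and the $p$ translates of $\cO_{n+1}$ by $U_n/U_{n+1}$. The elements $y_n:=h(v_{\cO_n})$ therefore satisfy
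\begin{equation} \label{trace-eq}
\omega_ny_n=0,\qquad\Phi_{n+2}\,y_{n+2}=-y_n\qquad(n\geq n_0).
\end{equation}
For $j\in\{n_0,n_0+1\}$ and $m\in j+2\Z_{\geq0}$, set $\Omega_m:=\omega_j\Phi_{j+2}\Phi_{j+4}\cdots\Phi_m$. Then $\Omega_my_m=0$. Let $Y_j$ be the $\Lambda$-module generated by the $y_m$ with $m\equiv j\pmod2$.

\begin{lemma} \label{Y-lemma}
\begin{enumerate}
\item For every large $n\equiv j\pmod2$, the intersection $(Y_j\otimes\Q)\cap F_n$ is non-zero.
\item The annihilator $M_j\subset H$ of $Y_j$ under $\langle\cdot,\cdot\rangle$ has rank at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $h(\pi_p)$ is spanned by Galois conjugates of the $y_m$ and by elements killed by $\omega_{n_0}$. By part (2) of Proposition \ref{h-prop}, for $n\gg0$ some $y_m$ has a non-zero component in $F_n$. Then $\Phi_n$ divides $\Omega_m$, so $m\equiv n\pmod2$. The component lies in $\Lambda[1/p]\,y_m$, which proves (1).

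By part (1) of Proposition \ref{h-prop}, $H/M_j$ embeds semilinearly into $\Hom_{\Z_p}(Y_j,\Z_p)$. By \eqref{trace-eq}, $Y_j$ is a quotient of $\varinjlim\Lambda/(\Omega_m)$, with transition maps given by multiplication by $-\Phi_{m+2}$. Hence
\[ \Hom_{\Z_p}(Y_j,\Z_p)\subset\varprojlim\Hom_{\Z_p}\bigl(\Lambda/(\Omega_m),\Z_p\bigr). \]
Each term on the right is a cyclic $\Lambda$-module, since $\Lambda/(\Omega_m)$ is Gorenstein and finite flat over $\Z_p$. The transition maps are surjective, being dual to injections with $\Z_p$-free cokernels. So the limit is cyclic, and $H/M_j$ has rank at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{existence-thm}}

Let $\WW:=M_j\otimes\cQ$. For large $n\equiv j\pmod2$, part (1) of Lemma \ref{Y-lemma} shows that $\WW_n$ annihilates a $Q_n$-line of $F_n$ under $\langle\cdot,\cdot\rangle$. The annihilator of this line is a hyperplane of $H_n$ containing $F_n$. As $\dim\WW\geq3$, we conclude that $\dim\WW=3$ and $\WW_n\supset F_n$. Thus $\WW^\perp$ is a line and $(\WW^\perp)_n\subset F_n^\perp=F_n$ for almost all $n\equiv j\pmod2$. Applying \eqref{criterion} to both values of $j$ gives the theorem. \qed

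\section{Heegner points and $(\varphi,\Gamma)$-modules}

We now establish the converse of Theorem \ref{existence-thm}.

\begin{theorem} \label{converse-thm}
Suppose that $E$ is potentially supersingular at $p$ and that $\HH^S\neq0$ for some infinite set $S$. Then $E$ has trace zero at $p$.
\end{theorem}

Until \S\ref{completion-subsec} we assume these hypotheses and regard $V$ as a representation of $G_{\Q_p}$. It is absolutely irreducible: a potentially crystalline character of $G_{\Q_p}$ has an integral Frobenius slope, whereas the slopes of $V$ are not integers.

\subsection{The Banach representation attached to $E$}

Let $\Pi$ be the unitary Banach representation of $\GL_2(\Q_p)$ that Colmez attaches to $V$ (\cite{Col2}; see \cite{CDP} for all $p$). It is topologically irreducible with trivial central character, and its space of smooth vectors is $\pi_p\otimes\Q_p$ (\cite[Theorem 1.3]{CDP}).

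\begin{lemma} \label{extension-lemma}
A linear form $\mu:\pi_p\to\Q_p$ with $\mu(\pi_p^\circ)\subset\Z_p$ extends to a continuous form on $\Pi$.
\end{lemma}

\begin{proof}
Let $\tilde H^1$ be the completed cohomology of modular curves, with coefficients in $\Q_p$, of a tame level fixing $\phi^p$. Pulling back a basis of $H^1(E(\C),\Z)$ by $v\otimes\phi^p$ gives an equivariant injection $\pi_p\otimes\Q_p\to(\tilde H^1)^{\oplus2}$. The inverse image of the unit ball is $\pi_p^\circ\otimes\Z_p$. Indeed, an element of $\Hom(J_U,E)\otimes\Q$ that respects integral cohomology is a homomorphism, and $\varinjlim H^1(X_U(\C),\Z_p)$ is saturated in its completion.

The image lies in the Hecke eigenspace of $E$. By a theorem of Pan (\cite[Corollary 6.3.6]{Pan}), which requires irreducibility at $p$ but no residual hypothesis, this eigenspace is a finite direct sum of copies of $\Pi$, after an extension of scalars. By Schur's lemma, each coordinate of our injection is a multiple of the inclusion of the smooth vectors in $\Pi$. So $\pi_p^\circ\otimes\Z_p$ is open in $\pi_p\otimes\Q_p$ for the topology of $\Pi$. As $\pi_p\otimes\Q_p$ is dense in $\Pi$, the lemma follows.
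\end{proof}

\begin{proposition} \label{mu-prop}
There is a non-zero $\mu$ in the continuous dual $\Pi^*$ that kills all vectors of level $n$, for every $n\in S$ with $n>n_0$.
\end{proposition}

\begin{proof}
For $z\in H^S$ put $\mu_z(v):=\langle z,h(v)\rangle$. By Proposition \ref{h-prop} and Lemma \ref{extension-lemma}, $\mu_z$ lies in $\Pi^*$ and kills the required vectors. We must find $z$ with $\mu_z\neq0$.

By Proposition \ref{dichotomy-prop}, $\LL:=\HH^S$ belongs to $\mathcal R$. So for almost all $n\in\N$, either $\LL_n=F_n$ or $\LL_n\oplus F_n=H_n$. Since $\HH^\N=0$ by Lemma \ref{CG-lemma}, \eqref{criterion} shows that the second case occurs for infinitely many $n$. For a large such $n$, choose $v$ with $0\neq h(v)\in F_n$. The image of $H^S$ spans $H_n/F_n$, which is dual to $F_n$. Hence $\mu_z(v)\neq0$ for some $z\in H^S$.
\end{proof}

\subsection{Colmez's Kirillov model}

Let $(\zeta_m)$ be a compatible system of primitive $p^m$-th roots of unity and $L_m:=\Q_p(\zeta_m)$. Let $\Gamma=\{\sigma_a\mid a\in\Z_p^\times\}$ be the Galois group of $\bigcup_mL_m$ over $\Q_p$. Write $D$ for the \'etale $(\varphi,\Gamma)$-module of $V$ and $D^\dagger\subset D$ for its overconvergent submodule. The latter has dimension $2$ over the field $\E^\dagger$ of Laurent series in $X$ that converge and are bounded on some annulus $\rho\leq|X|<1$.

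Choose a basis $e_0,e_1$ of $D_{\rm dR}(V)$ with $e_0\in\mathrm{Fil}^0$. Any given $y\in D^\dagger$ has, for $m\gg0$, a localization
\[ \varphi^{-m}(y)\in D^+_{{\rm dif},m}=L_m[\![t]\!]\,e_0\oplus L_m[\![t]\!]\,te_1. \]
Let $\theta_m(y)\in L_me_0\oplus L_m\,te_1$ be its reduction modulo $tD^+_{{\rm dif},m}$. The map $\theta_m$ is $\Gamma$-equivariant and satisfies $\theta_m(fy)=f(\zeta_m-1)\theta_m(y)$. For $m\gg0$ it sends any given basis of $D^\dagger$ to a basis; this uses the fact that a non-zero element of $\E^\dagger$ has no zeros near the boundary. We refer to \cite[\S2]{Dos} for these constructions. We need the following results of Colmez.
\begin{itemize}
\item[(C1)] There is a $\GL_2(\Q_p)$-equivariant sheaf on $\mathbb P^1(\Q_p)$ whose sections over $p^k\Z_p$ are $\varphi^k(D)$ for $k\geq0$. The dual $\Pi^*$ embeds equivariantly into its global sections (\cite[Ch.~II]{Col2}; see also \cite[\S1.2]{Dos}). One has $\Res_{\Z_p}(\Pi^*)\subset D^\dagger$ (\cite[\S II.7]{Col1}).
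\item[(C2)] For $m\gg0$ there is a linear map $u\mapsto v_u$ from $L_m$ to the smooth vectors of $\Pi$ such that
\[ \mat ab01v_u=v_{\zeta_m^b\sigma_a(u)}\qquad(a\in\Z_p^\times,\ b\in\Z_p). \]
If $\mu\in\Pi^*$ and $\delta\in L_m$ is the coefficient of $e_0$ in $\theta_m(\Res_{\Z_p}\mu)$, then
\[ \mu(v_u)=c_m\tr_{L_m/\Q_p}\bigl(\delta\,\sigma_{-1}(u)\bigr) \]
for a constant $c_m\neq0$.
\end{itemize}
In (C2), $v_u$ is the vector whose Kirillov function is supported on $p^{-m}\Z_p^\times$ and takes the value $ue_1$ at $p^{-m}$. Its smoothness is \cite[Th\'eor\`eme 5.6]{Dos}. The formula for $\mu(v_u)$ is \cite[Proposition VI.5.12]{Col2}; see also \cite[\S4.6]{Dos} and \cite[\S7]{DLB}.

\subsection{A $\Gamma$-stable line} \label{line-subsec}

\begin{lemma} \label{stable-lemma}
The module $D^\dagger$ contains a $\Gamma$-stable $\E^\dagger$-line.
\end{lemma}

\begin{proof}
Take $\mu$ as in Proposition \ref{mu-prop}. Its translates by $\T(\Q_p)$ have the same vanishing property. We claim that one of them has non-zero restriction to $\Z_p$. The group $\T(\Q_p)$ fixes at most two points of $\mathbb P^1(\Q_p)$ and is transitive on their complement. If the claim failed, $\mu$ would be supported at the fixed points, and by (C1) the space $\bigcap_k\varphi^k(D)$ would be non-zero. This space is finite-dimensional over $\Q_p$ and stable under $\varphi$ and $\Gamma$ (\cite[\S II.2]{Col1}). After an extension of scalars it would contain a common eigenvector, contradicting the absolute irreducibility of $V$.

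We may thus assume that $y:=\Res_{\Z_p}\mu\in D^\dagger$ is non-zero. Let $m=n+d$ with $n\in S$ large. The vectors $v_u$ of (C2) lie in $W_m\otimes\Q_p$, so $\mu$ kills them by Lemma \ref{level-lemma}. By (C2), $\theta_m(y)$ lies in the $\Gamma$-stable line $L_m\,te_1$. For each $\sigma\in\Gamma$, the vectors $\theta_m(y)$ and $\theta_m(\sigma y)$ are therefore linearly dependent for infinitely many $m$. So $y$ and $\sigma y$ do not form a basis of $D^\dagger$, and $\E^\dagger y$ is $\Gamma$-stable.
\end{proof}

Let $\nu$ be the unramified quadratic character of $G_{\Q_p}$.

\begin{proposition} \label{induced-prop}
There is an isomorphism $V\simeq V\otimes\nu$ of representations of $G_{\Q_p}$.
\end{proposition}

\begin{proof}
For $m\gg0$, the map $\theta_m$ takes finitely many given distinct $\Gamma$-stable lines of $D^\dagger$ to distinct $\Gamma$-stable $L_m$-lines. There are only two of the latter, because for $a\in1+p^m\Z_p$ the element $\sigma_a$ acts linearly with eigenvalues $1$ and $a$. So $D^\dagger$ has at most two $\Gamma$-stable lines, and at least one by Lemma \ref{stable-lemma}.

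The operation $\mathcal L\mapsto\E^\dagger\varphi(\mathcal L)$ preserves the set of these lines. It has no fixed point, since $V$ is irreducible. Hence there are exactly two lines $\mathcal L_0$, $\mathcal L_1$, and $\varphi$ interchanges them. The automorphism of $D^\dagger$ equal to $(-1)^i$ on $\mathcal L_i$ commutes with $\Gamma$ and anticommutes with $\varphi$. It is thus an isomorphism $D^\dagger(V)\simeq D^\dagger(V\otimes\nu)$, and $D^\dagger$ is fully faithful.
\end{proof}

\subsection{Proof of Theorem \ref{converse-thm}} \label{ST-subsec}

Proposition \ref{induced-prop} gives a non-scalar endomorphism $J$ of $T_p(E)$ that commutes with inertia. Let $k$ be the completion of the maximal unramified extension of $\Q_p$, and let $k'/k$ be the smallest extension over which $E$ has good reduction. Write $\mathcal A$ for the smooth model over $\cO_{k'}$ and $\tilde E$ for its special fibre. The group $\Gal(k'/k)$ acts faithfully on $\tilde E$, and this action gives the action of inertia on $T_\ell(E)$ for $\ell\neq p$ (\cite[\S2]{ST}).

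By Tate's full faithfulness theorem, $J$ extends to an endomorphism of $\mathcal A[p^\infty]$. It commutes with the semilinear action of $\Gal(k'/k)$, as its generic fibre is defined over $k$. Reduction of endomorphisms is injective. So the reduction $\tilde J$ is a non-central element of the quaternion division algebra $\End(\tilde E[p^\infty])\otimes\Q$, and $\Gal(k'/k)$ lies in its centralizer $\Q_p(\tilde J)$.

Suppose that some $\zeta\in\Gal(k'/k)$ acts on $\tilde E$ by an automorphism other than $\pm1$. For large $i$, the endomorphism $p^i\zeta$ of $\tilde E$ lies in $\Z_p[\tilde J]$, so it lifts to $\mathcal A[p^\infty]$. By the Serre--Tate theorem and Grothendieck's existence theorem, it lifts to $\mathcal A$. This contradicts Assumption \ref{ass}.

Inertia therefore acts on $T_\ell(E)$ by a character with values in $\{\pm1\}$. This character is invariant under conjugation by $G_{\Q_p}$, which is a semidirect product of inertia and $\hat\Z$. It thus extends to a character of $G_{\Q_p}$ of order at most $2$, and a quadratic twist $E'$ of $E$ has good reduction at $p$. Finally, $V_p(E')\simeq V_p(E')\otimes\nu$, so the trace of the crystalline Frobenius equals its own negative. Hence $a_p(E')=0$. \qed

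\subsection{Completion of the proof of Theorems \ref{main} and \ref{main-S}} \label{completion-subsec}

By Proposition \ref{dichotomy-prop}, we only have to decide when $\HH^S\neq0$ for an infinite set $S$.

If $E$ is not potentially supersingular at $p$, then $\HH^S\supset\HH^\N\neq0$ by Lemma \ref{CG-lemma}. If $E$ is potentially supersingular but does not have trace zero at $p$, then $\HH^S=0$ by Theorem \ref{converse-thm}.

Suppose that $E$ has trace zero at $p$. By Theorem \ref{existence-thm} and Proposition \ref{dichotomy-prop}, $\HH^+$ and $\HH^-$ are Lagrangian. If almost all elements of $S$ are even, then $\HH^S$ contains $\HH^+$ and is totally isotropic, so $\HH^S=\HH^+$. Likewise $\HH^S=\HH^-$ if almost all are odd. If $S$ has infinitely many elements of each parity, we apply this to its even and odd parts and find
\[ \HH^S=\HH^+\cap\HH^-=\HH^\N=0. \]
Both theorems follow. \qed

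\begin{remark} \label{CM-rem}
Assumption \ref{ass} enters in the finiteness of $E(K^{\rm ab})_{\rm tors}$, in Proposition \ref{nonvanishing-prop}, in (N0) and (N1), and in \S\ref{ST-subsec}. For a CM curve and a prime $p$ that does not split in the CM field, the Galois element required by (N0) is not available. This is one reason why our method does not settle the CM case.
\end{remark}

\section{Applications to other Selmer groups}

We close with two consequences of the position of $\GG$ in $\HH$.

\subsection{Selmer groups of corank one at every prime}

In case (2) of Theorem \ref{main}, no proper $\Lambda$-adic local condition contains the new points of infinitely many layers. Self-dual conditions with the expected corank exist nevertheless. For a Lagrangian $\LL\subset\HH$, write $\X_\LL$ for the module $\X_M$ with $M$ the inverse image of $\LL$ in $H$.

\begin{theorem} \label{line-thm}
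Let $K$ and $p$ be arbitrary. If $r=1$, then $\X_\LL$ has rank $1$ for every $\LL$ in the projective line $\mathcal R$. If $r=0$, then $\X_\LL$ is torsion for every $\LL\in\mathcal R$ with exactly one exception.
\end{theorem}

\begin{proof}
By Proposition \ref{global-prop}, the rank is $\dim(\LL\cap\GG)$. If $r=1$, then $\GG\notin\mathcal R$ and this dimension is $1$. If $r=0$, then $\GG\in\mathcal R$ and it is $0$ unless $\LL=\GG$.
\end{proof}

\subsection{Mixed signs}

When $p\cO_K=\p\bar\p$ with $\p\neq\bar\p$, one may impose the plus condition at $\p$ and the minus condition at $\bar\p$. Let $\X_\infty^{+,-}$ be the dual of the resulting Selmer group.

\begin{theorem} \label{mixed-thm}
If $p$ splits in $K$ and $E$ has trace zero at $p$, then $\X_\infty^{+,-}$ is $\Lambda$-torsion for both values of $r$.
\end{theorem}

\begin{proof}
We have $\HH=\HH_\p\oplus\HH_{\bar\p}$, and both summands are Lagrangian by the construction in \S\ref{quadratic-subsec}. Accordingly $\HH^\pm=\HH^\pm_\p\oplus\HH^\pm_{\bar\p}$. These summands are lines, because $\dim\HH^\pm=2$ and $F_n$ has dimension $1$ at each of the two primes. The orthogonal complement of $\HH^+_\p$ in $\HH_{\bar\p}$ is $\HH^+_{\bar\p}$, which differs from $\HH^-_{\bar\p}$ since $\HH^+\cap\HH^-=0$. So $\HH^+_\p\oplus\HH^-_{\bar\p}$ is a hyperbolic plane, and its only isotropic lines are the two summands.

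If $\GG$ met this plane, it would contain one of them. Specializing at a large $n$ of the appropriate parity, we would get a non-zero class in $H^1_f(K,V_n)$ vanishing at $\p$ or at $\bar\p$. This contradicts Proposition \ref{selmer-prop}. Hence the plane is a complement of $\GG$, and Proposition \ref{global-prop} concludes the proof.
\end{proof}

\end{document}
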